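\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T^3}
\newcommand{\RP}{\mathbb{RP}^1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}

\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{statement}{Statement $(\star)$}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[$u$-Gibbs measures and null sets in the plane]
{Rigidity of $u$-Gibbs measures on $\TT$\\ from a covering lemma in the plane}
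\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alvarez, Leguil, Obata and Santiago state a dichotomy for $C^2$ Anosov
diffeomorphisms of $\TT$ with expanding center that are close to conservative
ones: either $E^s$ and $E^u$ are jointly integrable, or every fully supported
ergodic $u$-Gibbs measure is SRB. Their argument has two steps. We replace the
long one, an exponential drift argument, by two elementary pages. The short one
rests on a proposition which we show to be false, and we repair it only in part.
We prove the dichotomy for all these diffeomorphisms when full support is
required of the stable conditional measures. For a residual set of them we prove
that every ergodic $u$-Gibbs measure is SRB.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
The statistics of a partially hyperbolic system are largely governed by its
strong unstable foliation, since physical measures are found among the invariant
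measures that are smooth along its leaves. We consider the problem of
classifying these measures in the simplest uniformly hyperbolic setting.

Let $\cA^2(\TT)$ be the set of $C^2$ diffeomorphisms of $\TT=\R^3/\Z^3$ with a
dominated splitting into line bundles
\[
T\TT=E^s\oplus E^c\oplus E^u,
\]
where $E^s$ is uniformly contracted and $E^c$, $E^u$ are uniformly expanded. Let
$\cA^2_m(\TT)$ consist of those that preserve a volume. We write $\cW^s$, $\cW^u$
and $\cW^{cu}$ for the foliations tangent to $E^s$, $E^u$ and $E^c\oplus E^u$.

\subsection{Measures along the (center)-unstable foliation}
An invariant probability measure is \emph{$u$-Gibbs} if its conditional measures
along $\cW^u$ are absolutely continuous, and \emph{SRB} if the same holds along
$\cW^{cu}$. The bundles $E^s$ and $E^u$ are \emph{jointly integrable} if
$E^{su}=E^s\oplus E^u$ is tangent to a foliation with $C^1$ leaves. The main
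theorem of Alvarez, Leguil, Obata and Santiago \cite{ALOS} is the following.

\begin{statement}
For every $f$ in some neighbourhood of $\cA^2_m(\TT)$ in
$\operatorname{Diff}^2(\TT)$, either $E^s$ and $E^u$ are jointly integrable, or
every ergodic $u$-Gibbs measure with support $\TT$ is SRB.
\end{statement}

There is a $C^1$-open neighbourhood $\cU$ of $\cA^2_m(\TT)$ in
$\operatorname{Diff}^2(\TT)$ on which the stable foliation is $C^1$
(\S\ref{ss.regularity}). For $y\in\cW^s(x)$, the stable holonomy $H^s_{x,y}$
between local center-unstable leaves then defines the angle of \cite{ALOS},
\[
\alpha^s(x,y)=\angle\big(DH^s_{x,y}E^u(x),E^u(y)\big).
\]

\begin{defi}
An invariant measure $\mu$ is \emph{flat} if there is a Borel set $G$ with
$\mu(G)=1$ such that $\alpha^s(x,y)=0$ whenever $x,y\in G$ and $y\in\cW^s(x)$.
\end{defi}

The argument for $(\star)$ in \cite{ALOS} consists of two steps.
\begin{enumerate}
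\item[(I)] An ergodic $u$-Gibbs measure is SRB or flat.
\item[(II)] If a fully supported ergodic measure is flat, then $E^s$ and $E^u$
are jointly integrable.
\end{enumerate}
Step (I) takes up Sections 4 and 6--11 of that paper, and step (II) is its
Proposition~5.5. (We refer throughout to the arXiv version.)

\subsection{Main results}
Our main contribution is a short proof of step (I).

\begin{theoalph}\label{thm.A}
Let $f\in\cA^2(\TT)$ have a $C^1$ stable foliation, as is the case for every
$f\in\cU$. Then every ergodic $u$-Gibbs measure of $f$ is SRB or flat.
\end{theoalph}

For a flat measure, the \emph{Bad set} of \cite{ALOS} has full measure. So
Theorem~\ref{thm.A} contains the main technical theorem
\cite[Theorem 5.10]{ALOS}, and together with (II) it would give $(\star)$.
However, (II) is false as stated, as we show in \S\ref{ss.gap}. We prove two
substitutes for it, which give the following results.

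\begin{theoalph}\label{thm.B}
For every $f\in\cU$, either
\begin{enumerate}
\item $E^s$ and $E^u$ are jointly integrable, or
\item every ergodic $u$-Gibbs measure whose conditional measures on stable
plaques have full support is SRB.
\end{enumerate}
\end{theoalph}

\begin{theoalph}\label{thm.C}
For every $f$ in a $C^2$-residual subset of $\cU$, every ergodic $u$-Gibbs
measure is SRB, whatever its support.
\end{theoalph}

\emph{These results fall short of $(\star)$.} The support hypothesis in
Theorem~\ref{thm.B} holds for the SRB measure, and for any fully supported measure
with local product structure, but for general measures it is stronger than
$\operatorname{supp}\mu=\TT$. Theorem~\ref{thm.C} gives more than $(\star)$, but
only outside a meagre set of diffeomorphisms. What remains is exactly assertion
(II) for $u$-Gibbs measures. We know neither a proof of it nor a counterexample.

\subsection{Related works}
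Uniqueness of the $u$-Gibbs measure near a linear example was conjectured by
Gogolev, Kolmogorov and Maimon \cite{GKM}. The proof of (I) in \cite{ALOS}, like
Katz's theorem in high regularity \cite{Katz}, descends from the exponential drift
of Benoist--Quint \cite{BQ}, Eskin--Mirzakhani \cite{EM} and Brown--Rodriguez
Hertz \cite{BRH}. For $C^\infty$ maps, a dichotomy with no support hypothesis is
announced in \cite{ACW}, building on \cite{Katz,EPZ}. Generic uniqueness for a
class of skew products on $\mathbb T^4$ is proved in \cite{COP}. We use none of
these results.

Our approach is closer to that of Tsujii \cite{Tsujii} and Bortolotti \cite{Bor},
where a quantitative transversality condition makes $u$-Gibbs measures, or their
stable projections, absolutely continuous. In random dynamics, DeWitt, Dolgopyat
and Zhang \cite{DDZ} prove ergodicity by applying multilinear Kakeya estimates to
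transverse families of stable curves. See also \cite{BEFR} on absolute continuity
for random diffeomorphisms.

\subsection{Ingredients of the proof}
Theorem~\ref{thm.A} rests on a known principle of geometric measure theory: a
measure in the plane that decomposes into length measures along two transverse
families of curves is absolutely continuous. This goes back to Alberti
\cite{Alberti}; see \cite{DR} for higher dimensions. The proof through the
Erd\H{o}s--Szekeres argument \cite{ES} is due to Alberti, Cs\"ornyei and Preiss
\cite{ACP}, and we give it in full. Our observation is that the principle applies
to the projection of a $u$-Gibbs measure along stable leaves. This removes the
need for a zero-one law, normal forms, leaf-wise quotient measures, stopping times
and $Y$-configurations.

The topological part of Theorem~\ref{thm.B} follows \cite[Lemma 5.8]{ALOS}.
Theorem~\ref{thm.C} combines an entropy count, suggested by the study of overlaps
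of self-similar sets \cite{Hochman,JR}, with a random perturbation in the manner
of \cite{Tsujii}.

\subsection{Organization of the paper}
Section~\ref{s.prelim} lists the classical facts that we use, and
Section~\ref{s.heur} describes the idea. Sections~\ref{s.plane} and~\ref{s.proofA}
contain the whole proof of Theorem~\ref{thm.A}. Section~\ref{s.joint} proves
Theorem~\ref{thm.B} and discusses (II). Section~\ref{s.generic} proves
Theorem~\ref{thm.C}.

\section{Anosov diffeomorphisms with expanding center}\label{s.prelim}

\subsection{Regularity of the stable bundle}\label{ss.regularity}
Write $\lambda^*_x(n)=\|Df^n(x)|_{E^*}\|$. Let $\cU$ be the set of
$f\in\cA^2(\TT)$ for which there is $n\geq1$ with
\begin{equation}\label{e.bunching}
\lambda^s_x(n)\,\lambda^u_x(n)<\lambda^c_x(n)\qquad\text{for all }x\in\TT.
\end{equation}
This condition is $C^1$-open. If $f$ preserves a volume, then the product
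$\lambda^s_x(n)\lambda^c_x(n)\lambda^u_x(n)$ is bounded uniformly in $x$ and $n$.
Hence $\lambda^s_x(n)\lambda^u_x(n)/\lambda^c_x(n)\leq C\lambda^c_x(n)^{-2}\to0$,
and $\cA^2_m(\TT)\subset\cU$. This is the choice of neighbourhood made in
\cite{ALOS}.

By the $C^r$ section theorem \cite{HPS} (see also \cite{PSW}),
\eqref{e.bunching} implies that $E^s$ is $C^1$, with $C^1$ norm locally bounded in
$f$ for the $C^2$ topology. So $\cW^s$ is a $C^1$ foliation for $f\in\cU$.

\subsection{Stable charts and the angle}
Suppose that $\cW^s$ is $C^1$. A \emph{stable chart} is an open set $U$ with a
$C^1$ diffeomorphism onto $(-1,1)^2\times(-1,1)$ that sends stable plaques to
vertical segments. Let $\pi\colon U\to\R^2$ be the projection along the plaques.
The direction
\[
\theta(x)=D\pi(x)E^u(x)\in\RP
\]
depends continuously on $x\in U$. If $x$ and $y$ lie on the same plaque, then
$\pi\circ H^s_{x,y}=\pi$ near $x$, and so
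\begin{equation}\label{e.theta}
\alpha^s(x,y)=0\iff\theta(x)=\theta(y).
\end{equation}
The relation $\alpha^s(x,y)=0$ is an equivalence relation on each stable leaf. It
is preserved by $f^{\pm1}$, and by limits of pairs at bounded stable distance.

\subsection{SRB and $u$-Gibbs measures}\label{ss.srb}
The \emph{basin} of an invariant measure $\mu$ is the Borel set
\[
B(\mu)=\Big\{x:\ \frac1n\sum_{k=0}^{n-1}\delta_{f^k(x)}\to\mu\Big\}.
\]
It is a union of stable leaves, and it has full $\mu$-measure when $\mu$ is
ergodic. Distinct measures have disjoint basins.

Every $f\in\cA^2(\TT)$ is transitive \cite{Newhouse}, and hence all its stable
leaves are dense. By the theorem of Sinai, Ruelle and Bowen \cite{Bowen,Young},
$f$ has a unique SRB measure, and its basin has full volume. Therefore
\begin{equation}\label{e.basin}
\text{if $\mu$ is not SRB, then $B(\mu)$ has zero volume.}
\end{equation}

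\section{Heuristics of the proof}\label{s.heur}

This section is only a guide. Project a $u$-Gibbs measure $\mu$ to the plane by
$\pi$. The result is a superposition of absolutely continuous measures on $C^1$
curves. If $\mu$ is not flat, a nonzero part $\sigma$ of the projection is covered
by two such superpositions with different directions, say one of increasing curves
and one of decreasing curves.

Now take $N$ squares from a grid of mesh $r$. They can be sorted into $\sqrt N$
increasing and $\sqrt N$ decreasing staircases. A decreasing curve crosses an
increasing staircase in length $O(r)$, and vice versa. So every staircase has
$\sigma$-mass $O(r)$, and the $N$ squares have mass $O(\sqrt{Nr^2})$, the square
root of their area. Thus $\sigma$ is absolutely continuous, the basin of $\mu$ has
positive volume, and $\mu$ is SRB.

\section{Null sets in the plane}\label{s.plane}

Let $I\subsetneq\RP$ be a compact interval. An \emph{$I$-curve} is a regular $C^1$
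arc in $\R^2$ whose tangent lines all belong to $I$. For a Borel set
$E\subset\R^2$ put
\[
w_I(E)=\sup\{\operatorname{length}(\gamma\cap E):\ \gamma\text{ is an $I$-curve}\}.
\]

\begin{lemma}[Alberti--Cs\"ornyei--Preiss]\label{l.cover}
Let $I,J\subset\RP$ be disjoint compact intervals, and let $K\subset\R^2$ be a
compact set of zero area. For every $\eta>0$ there are Borel sets $K',K''$ with
\[
K=K'\cup K'',\qquad w_I(K')<\eta,\qquad w_J(K'')<\eta.
\]
\end{lemma}

\begin{proof}
Choose linear coordinates with one axis in each component of
$\RP\setminus(I\cup J)$. This changes lengths by a bounded factor. After a
reflection if necessary, there is $a>0$ with the following property. When
parametrized by arc length in the appropriate direction, $I$-curves have velocity
in $[a,1]\times[a,1]$, and $J$-curves have velocity in $[a,1]\times[-1,-a]$.

For $r>0$, consider those squares $[ir,(i+1)r)\times[jr,(j+1)r)$, $(i,j)\in\Z^2$,
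that meet $K$, and let $N$ be their number. Since $K$ is compact and has zero
area, $Nr^2\to0$ as $r\to0$. Order the squares by declaring $(i,j)\leq(i',j')$ if
$i\leq i'$ and $j\leq j'$.

Remove chains with at least $\sqrt N$ elements, one after another, for as long as
possible. At most $\sqrt N$ chains are removed. Label each remaining square by the
number of elements of the longest remaining chain that ends at it. The labels are
less than $\sqrt N$, and squares with the same label form an antichain. So the $N$
squares are divided into at most $\sqrt N$ chains and at most $\sqrt N$
antichains. Let $K'$ be the part of $K$ covered by the antichains, and $K''$ the
part covered by the chains.

Two points of an $I$-curve at arc distance at least $r/a$ lie in distinct
comparable squares. Hence an $I$-curve meets the union of an antichain in length
at most $r/a$. Two points of a $J$-curve at arc distance at least $r/a$ lie in
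incomparable squares. Hence a $J$-curve meets the union of a chain in length at
most $r/a$. Thus $w_I(K')$ and $w_J(K'')$ are at most $\sqrt N\,r/a$, which tends
to $0$ with $r$.
\end{proof}

\section{Transversality implies SRB}\label{s.proofA}

Let $f$ be as in Theorem~\ref{thm.A}, let $\mu$ be an ergodic $u$-Gibbs measure,
and let $U$ be a stable chart. For a compact interval $I\subsetneq\RP$, define an
open set and a finite measure on the plane by
\[
U_I=\{x\in U:\ \theta(x)\in\operatorname{int}I\},\qquad \nu_I=\pi_*(\mu|_{U_I}).
\]

\begin{lemma}\label{l.width}
If $E_k\subset\R^2$ are Borel sets with $w_I(E_k)\to0$, then $\nu_I(E_k)\to0$.
\end{lemma}

\begin{proof}
Up to a set of arbitrarily small measure, $U_I$ is covered by finitely many
foliation boxes for $\cW^u$ that are relatively compact in $U_I$. So it suffices
to show that $\mu(V\cap\pi^{-1}E_k)\to0$ for one such box $V$.

The projection $\pi$ maps each plaque $D$ of $V$ diffeomorphically onto an
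$I$-curve, with derivative bounded below. Hence the length of $D\cap\pi^{-1}E_k$
tends to $0$. For almost every $D$, the conditional probability $\mu_D$ is
absolutely continuous with respect to length, so $\mu_D(\pi^{-1}E_k)\to0$.
Integrate over the plaques and apply dominated convergence.
\end{proof}

\begin{lemma}\label{l.singular}
If $\mu$ is not SRB and $I\cap J=\emptyset$, then $\nu_I$ and $\nu_J$ are mutually
singular.
\end{lemma}

\begin{proof}
The basin is a union of stable leaves, so in the chart we have
$B(\mu)\cap U=Z\times(-1,1)$ for a Borel set $Z\subset\R^2$. This set carries
$\nu_I$ and $\nu_J$. It has zero area, by \eqref{e.basin} and because the chart is
$C^1$.

Let $\sigma=\nu_I\wedge\nu_J$ be the largest measure bounded by both $\nu_I$ and
$\nu_J$, and let $K\subset Z$ be compact. Lemma~\ref{l.cover} gives decompositions
$K=K'_k\cup K''_k$ with $w_I(K'_k)\to0$ and $w_J(K''_k)\to0$. By
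Lemma~\ref{l.width},
\[
\sigma(K)\leq\nu_I(K'_k)+\nu_J(K''_k)\longrightarrow0.
\]
By inner regularity $\sigma(Z)=0$. So $\sigma=0$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.A}]
Suppose that $\mu$ is not SRB. Cover $\TT$ by finitely many stable charts. For
each chart $U$ and each pair of disjoint intervals $I,J$ whose endpoints have
rational slope, Lemma~\ref{l.singular} gives a Borel set $S\subset\R^2$ such that
\[
(U_I\setminus\pi^{-1}S)\cup(U_J\cap\pi^{-1}S)
\]
is $\mu$-null. Remove from $\TT$ these countably many null sets and their images
under all $f^n$, $n\in\Z$. What is left is an invariant Borel set $G$ of full
measure.

Suppose that $x,y\in G$ lie on the same stable leaf and that $\alpha^s(x,y)\neq0$.
After iterating, we may assume that they lie on one plaque of one of the charts.
By \eqref{e.theta} we have $\theta(x)\neq\theta(y)$, so $x\in U_I$ and $y\in U_J$
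for one of the pairs $I,J$. Then $\pi(x)\in S$ and $\pi(y)\notin S$. This is
impossible, since $\pi(x)=\pi(y)$. Hence $\mu$ is flat.
\end{proof}

\section{Joint integrability and flat measures}\label{s.joint}

\subsection{Proof of Theorem~\ref{thm.B}}
The theorem follows from Theorem~\ref{thm.A} and the next proposition, which needs
slightly less than full support of the conditional measures.

\begin{prop}\label{p.joint}
Let $f\in\cU$ and let $\mu$ be flat. Suppose that in some stable chart, for a
positive measure set of plaques, the support of the conditional measure of $\mu$
contains an interval. Then $E^s$ and $E^u$ are jointly integrable.
\end{prop}

\begin{proof}
Almost every conditional measure gives full mass to the set $G$ in the definition
of flatness. So $G$ is dense in some stable interval $\Delta$, and by continuity
$\alpha^s$ vanishes on $\Delta\times\Delta$.

Let $F$ be the set of $x$ such that $\alpha^s(x,y)=0$ for all $y\in\cW^s(x)$. It
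is closed and is a union of stable leaves. The lengths of the intervals
$f^{-n}(\Delta)$ tend to infinity, so every accumulation point of their midpoints
belongs to $F$. Since stable leaves are dense, $F=\TT$.

By \eqref{e.theta}, in each stable chart $\theta$ now descends to a line field in
the plane. The restriction of $\pi$ to a small center-unstable disc is a $C^1$
diffeomorphism that carries $E^u$ to this line field. Since $E^u$ is uniquely
integrable \cite{HPS}, the line field is uniquely integrable too, and its integral
curves form a foliation. Their preimages under $\pi$ form a foliation of the chart
by $C^1$ surfaces tangent to $E^{su}$. By uniqueness, these foliations agree where
charts overlap.
\end{proof}

\subsection{Why full support is not enough for (II)}\label{ss.gap}
Proposition~5.5 of \cite{ALOS} concerns an arbitrary fully supported ergodic
measure $\mu$, with stable conditional measures $\mu^s_x$. It asserts that $E^s$
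and $E^u$ are jointly integrable as soon as
\begin{equation}\label{e.bad}
\mu^s_x\{y:\alpha^s(x,y)>0\}=0\qquad\text{for $\mu$-almost every }x.
\end{equation}

\begin{prop}\label{p.counter}
Every $f\in\cU$ has a fully supported ergodic measure that is flat and satisfies
\eqref{e.bad}.
\end{prop}

\begin{proof}
By Sigmund's theorem \cite{Sigmund}, a generic invariant measure of a transitive
Anosov diffeomorphism is ergodic, is fully supported and has zero entropy. For a
measure of zero entropy, $\mu^s_x=\delta_x$ almost everywhere, and a set of full
measure meets each stable leaf at most once \cite{LY}. Finally,
$\alpha^s(x,x)=0$.
\end{proof}

Since $\cU$ contains diffeomorphisms that are not jointly integrable \cite{HHU},
this disproves the assertion. The difficulty lies in the proof of
\cite[Lemma 5.9]{ALOS}. There the identity in \eqref{e.bad} is applied at the
points $x$ of a fixed transversal, and these points need not be typical. Full
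support gives positive mass to two open sets in which the directions $\theta$
differ, but it does not put that mass on common stable plaques. In the notation of
Section~\ref{s.proofA}, $\nu_I$ and $\nu_J$ can be mutually singular although
their supports overlap.

The measures of Proposition~\ref{p.counter} are not $u$-Gibbs, so they do not
disprove $(\star)$. They show that step (II) has to use more about $\mu$ than
ergodicity and full support, which are all that the argument in \cite{ALOS} uses.

\section{Generic diffeomorphisms}\label{s.generic}

A $u$-Gibbs measure $\mu$ has entropy at least
$\int\log\lambda^u_x(1)\,d\mu(x)>0$ \cite{LY}. So Theorem~\ref{thm.C} follows from
Theorem~\ref{thm.A} and the next proposition.

\begin{prop}\label{p.generic}
The set of $g\in\cU$ that have a flat ergodic measure of positive entropy is
meagre in the $C^2$ topology.
\end{prop}

\subsection{Uniform estimates}
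We use the Euclidean metric on $\TT$. Every element of $\cU$ has an open,
$C^2$-bounded neighbourhood $\cV\subset\cU$ with constants $\eps,c,C_0>0$ and
$L\geq2$ such that, for all $g,g'\in\cV$, we have $\|Dg^{\pm1}\|\leq L$ and the
following standard estimates hold.
\begin{enumerate}
\item[(H1)] Let $(z_m)$ and $(z'_m)$, $|m|\leq N$, satisfy
$d(z_m,z'_m)\leq3\eps$. Suppose that $z_{m+1}=g(z_m)+e_m$ and
$z'_{m+1}=g(z'_m)+e'_m$, where $|e_m|,|e'_m|\leq\eps$ and $|e_m-e'_m|\leq\delta$.
Then
\[
d(z_m,z'_m)\leq C_0\big(\delta+e^{-c(N-|m|)}\big).
\]
\item[(H2)] Suppose that a segment of $g$-orbit and a segment of $g'$-orbit, both
of $k$ steps, are $\eta$-close, and that the derivatives at each step are also
$\eta$-close. Then the angle between the lines $E^u$ at their final points is at
most $C_0(\eta+e^{-ck})$. So is the angle between the lines $E^s$ at their initial
points.
\item[(H3)] We have
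$\lambda^s_x(m)\lambda^u_x(m)/\lambda^c_x(m)\leq C_0e^{-cm}$ for $m\geq0$. If
$d(g^mx,g^my)\leq\eps$ for all $m\geq0$, then $y\in\cW^s(x)$ and
$d(g^mx,g^my)\leq C_0\lambda^s_x(m)$. If moreover $\alpha^s(x,y)=0$, then
$\angle(E^{su}(x),E^{su}(y))\leq C_0\,d(x,y)$.
\end{enumerate}
For (H1), the differences $v_m=z'_m-z_m$ satisfy $v_{m+1}=A_mv_m+e'_m-e_m$, where
the matrices $A_m$ are close to $Dg(z_m)$ and so obey uniform hyperbolic cone
conditions. Estimate (H2) is the uniform contraction of the cone around $E^u$ under
$Dg$, and of the cone around $E^s$ under $Dg^{-1}$. The first two assertions of
(H3) come from \eqref{e.bunching}, the stable manifold theorem and bounded
distortion. For the last one, let $\psi_t$ be the local flow of a unit vector field
spanning $E^s$, with $\psi_t(x)=y$. By \eqref{e.theta}, $D\psi_t$ carries
$E^{su}(x)$ to $E^{su}(y)$, and $D\psi_t=\mathrm{Id}+O(t)$ because $E^s$ is
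uniformly $C^1$.

Countably many such neighbourhoods cover $\cU$, so it is enough to prove
Proposition~\ref{p.generic} in one of them.

\subsection{Configurations}
Let $K,M\geq2$ be integers, to be chosen depending only on $\cV$. For $n\geq1$ put
\[
N=Kn,\qquad\rho=\tfrac12L^{-2n}.
\]

\begin{defi}
An \emph{$n$-configuration} for $g\in\cV$ is a tuple $(x_0,\dots,x_M)$ of points
such that, for all $i$ and $j$,
\begin{enumerate}
\item[(a)] $d(g^mx_i,g^mx_0)\leq\eps$ for $m\geq0$ and for $-N\leq m<-n$;
\item[(b)] $d(g^mx_j,x_i)\geq\rho$ for $|m|\leq N$, unless $j=i$ and $m=0$;
\item[(c)] $\angle\big(E^{su}(g^mx_i),E^{su}(g^mx_0)\big)\leq
C_0\,d(g^mx_i,g^mx_0)$ for $m\geq0$.
\end{enumerate}
Let $\cC_n$ be the set of $g\in\cV$ that have an $n$-configuration.
\end{defi}

The bundles depend continuously on the point and on the map, so $\cC_n$ is closed
in $\cV$.

\begin{lemma}\label{l.exist}
If $g\in\cV$ has a flat ergodic measure $\mu$ of entropy $h>0$, then $g\in\cC_n$
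for all large $n$.
\end{lemma}

\begin{proof}
Let $\cP$ be a partition of $\TT$ into congruent cubes of diameter less than
$\eps$. It is a generator, by (H1). The average over all translates of $\cP$ of the
$\mu$-measure of the $r$-neighbourhood of $\partial\cP$ is $O(r)$. So we can choose
the translate such that
\[
\sum_n n\,\mu\{x:d(x,\partial\cP)\leq2^{-n}\}<\infty.
\]
Put $\cQ_n=\bigvee_{j=1}^ng^j\cP$. Let $G$ be the set in the definition of
flatness, and let $G_n$ be the set of $x\in G$ such that
\[
\overline B(x,2\rho)\subset\cQ_n(x)\qquad\text{and}\qquad
g^mx\notin\cQ_n(x)\ \text{ for }0<|m|\leq N.
\]
Then $\mu(G_n)\to1$. For the first condition this follows from the choice of
$\cP$, since $2\rho L^n\leq2^{-n}$. For the second it follows from the
Ornstein--Weiss theorem (\cite{OW}, \cite[\S II.5]{Shields}): if $R_n(x)$ is the
first return time of $x$ to $\cQ_n(x)$, in either direction of time, then
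$\frac1n\log R_n\to h$ in measure.

Let $\cP^+=\bigvee_{j\geq0}g^{-j}\cP$ and $\zeta=\cP^+\vee g^n\cQ_{N-n}$. The
partition $\zeta$ records the itinerary at the times that occur in (a). Since $K$
is fixed,
\[
H(\cQ_n\mid\zeta)=H(\cQ_N\mid\cP^+)-H(g^n\cQ_{N-n}\mid\cP^+)
\geq Nh-H(\cQ_{N-n})=nh-o(n).
\]
Suppose that the intersection of $G_n$ with each atom of $\zeta$ met fewer than
$e^{nh/2}$ atoms of $\cQ_n$. Then the left side would be at most
$\log2+nh/2+(1-\mu(G_n))\,n\log\#\cP$, which is impossible for large $n$. So some
atom of $\zeta$ contains a set $X\subset G_n$ of at least $e^{nh/2}$ points lying
in distinct atoms of $\cQ_n$.

Any tuple of points of $X$ satisfies (a). It satisfies (c) by flatness and (H3),
and the case $j=i$ of (b) by the definition of $G_n$. Join two distinct points
$x,y\in X$ by an edge if $d(g^mx,y)<\rho$ for some $|m|\leq N$, or if the same holds
with $x$ and $y$ exchanged. The points of $X$ are more than $2\rho$ apart, so there
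are at most $(2N+1)\#X$ edges. By Tur\'an's theorem there is an independent set
with at least $\#X/(4N+3)$ points. For large $n$ this number exceeds $M$, and any
$M+1$ of these points form an $n$-configuration.
\end{proof}

\subsection{Removing configurations by a perturbation}

\begin{lemma}\label{l.remove}
The integers $K$ and $M$ can be chosen so that every $g_0\in\cV$ is the $C^2$ limit
of a sequence $g_n\in\cV\setminus\cC_n$, defined for all large $n$.
\end{lemma}

\begin{proof}
Below, $n$ is large, $\delta=e^{-cN}$, and $C$ denotes constants independent
of~$n$.

\smallskip\noindent\emph{Step 1: a random perturbation.}
Let $\Lambda\subset\TT$ be a maximal $\rho/10$-separated set. Fix a smooth function
$\chi$ on $\R^3$, equal to $1$ on $B(0,1/4)$ and supported in $B(0,1/2)$. Put
\[
g=g_0+\sum_{p\in\Lambda}Y_p,\qquad
Y_p(z)=\chi\Big(\frac{z-p}{\rho}\Big)\big(b_p+B_p(z-p)\big),
\]
where the entries of the vectors $b_p\in\R^3$ and of the $3\times3$ matrices $B_p$
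are independent and uniform in $[-\rho^3,\rho^3]$. The supports of the $Y_p$ have
bounded overlap, so $\|g-g_0\|_{C^2}\leq C\rho$, and $g\in\cV$. It suffices to show
that $g\in\cC_n$ with probability tending to $0$.

\smallskip\noindent\emph{Step 2: types.}
Divide $\TT$ into $D$ cells of diameter at most $\eps$. A \emph{type} of a
configuration consists of the following data:
\begin{itemize}
\item the cells containing $g^mx_0$ for $|m|\leq N$, and those containing $g^mx_i$
for $-n\leq m<0$ and $1\leq i\leq M$;
\item for $1\leq i\leq M$, a point $p_i\in\Lambda$ within $\rho/10$ of $x_i$;
\item for $1\leq i\leq M$, the cube containing $Y_{p_i}(x_i)$ in a fixed grid of
cubes of diameter $\delta$ in $\R^3$.
\end{itemize}
The number of types is at most
\begin{equation}\label{e.types}
D^{2N+1}\big(CD^n\rho^{-3}\delta^{-3}\big)^M.
\end{equation}

Fix a type; its points $p_i$ are distinct by (b). Condition on $(b_p,B_p)$ for all
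$p\notin\{p_1,\dots,p_M\}$. This fixes the map $g_*=g-\sum_iY_{p_i}\in\cV$. Suppose
that two values $(b_i,B_i)_i$ and $(b'_i,B'_i)_i$ of the remaining parameters give
maps $g$ and $g'$ with configurations $(x_i)$ and $(x'_i)$ of this type. We shall
find four linear constraints on each $(b'_i,B'_i)$.

\smallskip\noindent\emph{Step 3: three constraints from the positions.}
Write $x_{i,m}=g^mx_i$ and $x'_{i,m}=(g')^mx'_i$ for $0\leq i\leq M$ and
$|m|\leq N$. By (b), we have $g=g_*$ near every $x_{i,m}$, and $g'=g_*$ near every
$x'_{i,m}$, except when $m=0$ and $i\geq1$. At that step the two orbits deviate
from $g_*$ by vectors that differ by at most $\delta$. By (a) and the definition of
a type, $d(x_{i,m},x'_{i,m})\leq3\eps$. So (H1), applied to $g_*$, gives
\begin{equation}\label{e.close}
d(x_i,x'_i)\leq C\delta,\qquad
d(x_{i,m},x'_{i,m})\leq C\delta^{1/2}\quad\text{for }|m|\leq N/2.
\end{equation}
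Since $\chi=1$ on $B(0,1/4)$, the first bound and the last item of the type give
\begin{equation}\label{e.constraint1}
\big|(b'_i-b_i)+(B'_i-B_i)(x_i-p_i)\big|\leq C\delta\qquad(1\leq i\leq M).
\end{equation}

\smallskip\noindent\emph{Step 4: one constraint from the angle.}
Fix $\kappa\in(0,1/8]$ with $L^{3\kappa}\leq e^{c/8}$, and put
$k=\lfloor\kappa N\rfloor$. Then $kL^{2k}\delta^{1/4}\leq\delta^{1/8}$. Fix
$i\geq1$. As $Dg_*$ is uniformly Lipschitz, \eqref{e.close} and (H2) show that each
of the following is within $C\delta^{1/4}$ of its counterpart for $g'$:
\[
E^u_g(x_i),\qquad E^s_g(x_{i,k}),\qquad E^{su}_g(x_{0,k}).
\]
Apply (c) at time $k$ to both configurations, and use (H3) and \eqref{e.close}.
This gives
\[
\angle\big(E^{su}_g(x_{i,k}),E^{su}_{g'}(x'_{i,k})\big)
\leq C\big(\lambda^s_{x_i}(k)+\delta^{1/4}\big),
\]
where the rates $\lambda^*$ are those of $g$. So $E^{su}_{g'}(x'_{i,k})$ is within
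$C\delta^{1/4}$ of a plane
\[
\Pi=\operatorname{span}(e^s,e^u+te^c),\qquad
|t|\leq C\big(\lambda^s_{x_i}(k)+\delta^{1/4}\big),
\]
where $e^*$ is a unit vector in $E^*_g(x_{i,k})$.

Now pull back from time $k$ to time $1$. Put $A=Dg^{k-1}(x_{i,1})$ and
$A'=D(g')^{k-1}(x'_{i,1})$. Pulling back by $A$ multiplies $|t|$ by at most
$C\lambda^u_{x_i}(k)/\lambda^c_{x_i}(k)$. By (H3), the angle between $A^{-1}\Pi$ and
$E^{su}_g(x_{i,1})$ is therefore at most $C(e^{-ck}+L^{2k}\delta^{1/4})$. On the
other hand, $A$, $A'$ and their inverses have norm at most $L^k$, and
$\|A-A'\|\leq CkL^k\delta^{1/2}$. So the angle between $A^{-1}\Pi$ and
$(A')^{-1}E^{su}_{g'}(x'_{i,k})=E^{su}_{g'}(x'_{i,1})$ is at most
$CkL^{2k}\delta^{1/4}$. Altogether,
\[
\angle\big(E^{su}_g(x_{i,1}),E^{su}_{g'}(x'_{i,1})\big)\leq C\delta^\kappa.
\]
Let $\xi_i$ be a unit normal to $E^{su}_g(x_{i,1})$. Choose unit vectors
$u_i\in E^u_g(x_i)$ and $u'_i\in E^u_{g'}(x'_i)$ with
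$|u_i-u'_i|\leq C\delta^{1/4}$. By invariance of $E^u$,
\[
\big\langle\xi_i,(Dg_*(x_i)+B_i)u_i\big\rangle=0,\qquad
\big|\big\langle\xi_i,(Dg_*(x'_i)+B'_i)u'_i\big\rangle\big|\leq C\delta^\kappa.
\]
Subtracting, we obtain
\begin{equation}\label{e.constraint2}
\big|\langle\xi_i,(B'_i-B_i)u_i\rangle\big|\leq C\delta^\kappa
\qquad(1\leq i\leq M).
\end{equation}

\smallskip\noindent\emph{Step 5: counting.}
Keep $g$ and its configuration fixed as a reference, and regard $(b'_i,B'_i)_i$ as
random. The linear form $B\mapsto\langle\xi_i,Bu_i\rangle$ has a coefficient of
modulus at least $1/3$, so \eqref{e.constraint2} has probability at most
$C\delta^\kappa\rho^{-3}$. Given $B'_i$, the constraint \eqref{e.constraint1} has
probability at most $C\delta^3\rho^{-9}$. Different indices $i$ are independent.
Hence a configuration of the given type exists with probability at most
$(C\delta^{3+\kappa}\rho^{-12})^M$, conditionally on the other parameters and
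therefore also unconditionally. By \eqref{e.types},
\[
\mathbb P(g\in\cC_n)\leq D^{2N+1}\big(C\,(DL^{30})^n\,e^{-c\kappa N}\big)^M.
\]
The constants $D$, $L$, $c$ and $\kappa$ depend only on $\cV$. Choose $K$ with
$DL^{30}\leq e^{c\kappa K/2}$, and $M$ with $c\kappa M/2>2\log D$. The right side
then tends to $0$ as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.generic}]
For each $n_0$, the set $\bigcap_{n\geq n_0}\cC_n$ is closed in $\cV$, and it has
empty interior by Lemma~\ref{l.remove}. By Lemma~\ref{l.exist}, every $g\in\cV$
with a flat ergodic measure of positive entropy belongs to one of these countably
many sets.
\end{proof}

\end{document}
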